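\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{Maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[An elementary flatness lemma and almost Cohen-Macaulay algebras]
{An elementary variant of Andr\'e's flatness lemma and almost Cohen-Macaulay algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification\/}: 13A35, 13B22, 13B40, 13D22, 14G45}
\keywords{Almost Cohen-Macaulay algebra, complete intersection, \'etale extension, root closure}

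\begin{abstract}
We give an elementary proof of a theorem of Nakazato and Shimomoto: a complete Noetherian local domain of mixed characteristic with perfect residue field has an integral extension which is a normal domain, is almost Cohen-Macaulay, is ind-\'etale away from a hypersurface, and has perfectoid $p$-adic completion. The main step is a variant of Andr\'e's flatness lemma, which we prove by counting equations and variables. Almost purity, the perfectoid Abhyankar lemma, tilting and adic spaces are not used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

All rings are commutative with identity, and $p$ is a fixed prime. For a domain $R$, we write $R^+$ for its integral closure in an algebraic closure of $\Frac(R)$. If $R$ is a complete Noetherian local domain of characteristic $p$, then $R^+$ is a big Cohen-Macaulay algebra by Hochster and Huneke \cite{HH92}. In mixed characteristic, Heitmann \cite{He02} proved an almost version of this in dimension $3$, and Andr\'e \cite{An1,An2} constructed almost Cohen-Macaulay algebras in every dimension. Andr\'e's algebras come from $p$-adically complete rings, so they leave open the following question, which \cite{NS} attributes to Roberts.

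\begin{question}[Roberts]
\label{Roberts}
Can an almost Cohen-Macaulay algebra over a complete Noetherian local domain $R$ be found inside $R^+$?
\end{question}

We first state the known answer in mixed characteristic, and then explain how to reach it by elementary means.

\subsection{Main result on commutative algebra}

Our purpose is to reprove the following result \cite[Main Theorem 1]{NS}; see Theorem \ref{MainBody}. The terminology is recalled in \S\ref{SecNot}.

\begin{Maintheorem}[Nakazato--Shimomoto]
Suppose that $(R,\fm)$ is a complete Noetherian local domain of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$, and fix a system of parameters $p,x_2,\ldots,x_d$. One can find $0\ne g\in R$ and a ring $R\subset T\subset R^+$ with the following properties.
\begin{enumerate}
\item Both $p$ and $g$ have compatible systems of $p$-power roots in $T$.
\item Every element of $T/pT$ is a $p$-th power.
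\item $T$ is a normal domain, and it is $(pg)^{1/p^\infty}$-almost Cohen-Macaulay with respect to $p,x_2,\ldots,x_d$.
\item The $p$-adic completion $\widehat T$ is integral perfectoid.
\item $T[\frac1{pg}]$ is a directed union of finite \'etale $R[\frac1{pg}]$-subalgebras.
\end{enumerate}
\end{Maintheorem}

The proof in \cite{NS} takes as inputs the almost purity theorem and Andr\'e's flatness lemma \cite[Th\'eor\`eme 2.5.2]{An2}. It then develops two decompleted forms of Riemann's extension theorem and, through almost Galois theory, a decompleted form of the perfectoid Abhyankar lemma of \cite{An1}. Three other works should be compared with it.

\begin{enumerate}
\item[$\bullet$]
Bhatt \cite{Bh20} proved that $R^+/p^nR^+$ is Cohen-Macaulay. This gives (1)--(4) with $T=R^+$, but not (5). It rests on prismatic cohomology and a $p$-adic Riemann-Hilbert functor.
\item[$\bullet$]
Ishizuka and Shimomoto \cite{IS} study a more explicit integral extension, which need not be normal. They also rely on the flatness lemma and on Riemann's extension theorem.
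\item[$\bullet$]
Ma \cite{Ma}, following an idea of Andr\'e \cite{An3}, gave the shortest construction of almost Cohen-Macaulay algebras that we know of. He takes the flatness lemma as given, and his algebra is not constructed inside $R^+$.
\end{enumerate}

The proof below assumes none of these results. Its inputs are the textbook facts listed in \S\ref{SecStd}.

\subsection{Main results on flatness and Riemann's extension theorem}

Put $A=W(k)[[x_2,\ldots,x_d]]\subset R$, and choose $g\in A\setminus pA$ such that $R[\frac1{pg}]$ is \'etale over $A[\frac1{pg}]$. We take for $T$ the normalization of $A$ in the maximal \'etale extension of $A[\frac1{pg}]$ inside $R^+[\frac1{pg}]$; maximal \'etale extensions are used in a similar way in \cite{Sh18} and \cite{NS}. Everything but the almost Cohen-Macaulay property is then easy. To prove that property, we lift each relation among the parameters to an auxiliary flat $A$-algebra that maps to $T$. There are three steps.

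\begin{enumerate}
\item[$\bullet$]
After inverting $pg$, the coefficients of the relation lie in a direct factor of a finite complete intersection over $A$ (Proposition \ref{CI}).
\item[$\bullet$]
This complete intersection maps to a flat $A$-algebra $S$ whose Frobenius map $S/p^{1/p}S\to S/pS$ is bijective, and $S$ still maps to $T$ (Theorem \ref{Flatness}).
\item[$\bullet$]
Modulo $p$, the elements of $S[\frac1{pg}]$ that are integral over $S$ almost lie in $S$ (Theorem \ref{Riemann}).
\end{enumerate}

The second step is where perfectoid theory would normally enter. We replace that theory with the following observation. If an equation is written as $P=U^p-pH$, it can be traded for the two equations
\begin{equation}
\label{trade}
p^{1/p}y=U,\qquad y^p=H
\end{equation}
in one more variable $y$. This makes $U$ divisible by $p^{1/p}$. It also keeps the number of equations equal to the number of variables, and so it preserves flatness. Adjoining the $p$-power roots of $y$ and repeating the process produces $S$.

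Several of the ideas are borrowed. The plan of viewing a ring as a component of a complete intersection, and applying a flatness lemma to the latter, comes from \cite{An3} and \cite{Ma}. Root closure was proposed as a tool for these problems by Roberts \cite{Ro08}. Proofs of the flatness lemma by root closure are due to Gabber and Ramero \cite[Theorem 16.9.17]{GR18} and to \v{C}esnavi\v{c}ius and Scholze \cite[Theorem 2.3.4]{CS24}, and these are the closest relatives of Theorem \ref{Flatness}. They describe the whole closure by explicit affine blowups, whereas \eqref{trade} makes such a description unnecessary. The third step is an algebraic form of Scholze's Riemann extension theorem \cite{Sch15}. Its proof uses the presentation of \cite[Lemma 6.4]{Sch12} and the estimate on exponents from \cite[Theorem 4.2]{Bh18}. What we believe to be new is the iteration of \eqref{trade}, and the use of auxiliary algebras mapping to $T$ in place of any decompletion argument.

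In \S\ref{SecNot}, we fix the terminology. In \S\ref{SecPre}, we prove some lemmas on the Frobenius map and on flatness. In \S\ref{SecEt}, we define $T$ and carry out the first step. In \S\ref{SecVar}, we carry out the other two. In \S\ref{SecApp}, we deduce the Main Theorem.

\medskip
\noindent\textbf{Caution}: The auxiliary algebras need not be reduced, and their maps to $T$ need not be injective. Also, Main Theorems 2--4 of \cite{NS}, which serve there as tools for the theorem above, are neither used nor reproved here.

\section{Notation and conventions}
\label{SecNot}

In the definition of a regular sequence, we allow the last quotient to be zero. Regular sequences are then preserved by flat ring maps. A \emph{compatible system of $p$-power roots} of $a$ is a sequence $(a^{1/p^e})_{e\ge0}$ that starts with $a$, in which each term is the $p$-th power of the next. It defines $a^\alpha$ for all $\alpha\in\mathbb N[\frac1p]$. We write $B[z_1^{1/p^\infty},\ldots,z_n^{1/p^\infty}]$ for the monoid algebra of $\mathbb N[\frac1p]^n$ over $B$. The letter $q$ always denotes a power of $p$.

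\subsection{Almost Cohen-Macaulay algebras and perfectoid rings}

\begin{definition}
Let $(R,\fm)$ be a Noetherian local ring with a system of parameters $x_1,\ldots,x_d$. Let $T$ be an $R$-algebra, and let $c\in T$ be given with a compatible system of $p$-power roots. We call $T$ \emph{$(c)^{1/p^\infty}$-almost Cohen-Macaulay} with respect to $x_1,\ldots,x_d$ if $c^{1/q}\notin\fm T$ for some $q$, and
$$
c^{1/q}\cdot\big((x_1,\ldots,x_i)T:_Tx_{i+1}\big)\subset(x_1,\ldots,x_i)T
$$
for all $q$ and all $0\le i<d$.
\end{definition}

\begin{definition}
Let $B$ be a ring with a fixed compatible system of $p$-power roots of $p$, and put $\varpi=p^{1/p}$. We say that $B$ \emph{satisfies} (F) if both of the following hold.
\begin{enumerate}
\item[(F1)] Every element of $B/pB$ is a $p$-th power.
\item[(F2)] If $b\in B$ and $b^p\in pB$, then $b\in\varpi B$.
\end{enumerate}
\end{definition}

Thus (F) says that Frobenius induces a bijection $B/\varpi B\to B/pB$. A normal domain of characteristic $0$ satisfies (F2), because $b/\varpi$ is integral when $(b/\varpi)^p\in B$. For a $p$-torsion free, $p$-adically complete ring with such roots of $p$, being \emph{integral perfectoid} means satisfying (F). This is the condition verified in \cite{NS}, and it agrees with \cite[Definition 3.5]{BMS} by \cite[Lemma 3.10]{BMS}.

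\subsection{Standard facts}
\label{SecStd}

Besides Cohen's structure theorem and the basic properties of integral extensions and valuations, we use the following.
\begin{enumerate}
\item[(a)] In a regular local ring, every system of parameters is a regular sequence, and a finite module on which a system of parameters is regular is free \cite[Theorems 17.4 and 19.1]{Mat}.
\item[(b)] A finite \'etale algebra over a Noetherian normal domain is a finite product of normal domains \cite[Tags 033C and 030C]{Stacks}.
\item[(c)] If $E=E_0[z_1,\ldots,z_n]/I$ is \'etale over $E_0$, then the differential $I/I^2\to\bigoplus_{i=1}^nE\,dz_i$ is bijective \cite[Theorem 25.2]{Mat}.
\item[(d)] A finitely generated ideal $J$ with $J=J^2$ is generated by an idempotent (Nakayama's lemma).
\end{enumerate}

\subsection{The base ring}
\label{SecBase}

From now on, $R$ and $x_1=p,x_2,\ldots,x_d$ are as in the Main Theorem. By Cohen's structure theorem, $R$ is module-finite over its subring
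$$
A:=W(k)[[x_2,\ldots,x_d]].
$$
The extension of fraction fields is separable, so $A\to R$ becomes \'etale after inverting some nonzero element of $A$. Removing the factors $p$ from that element, we obtain $g\in A\setminus pA$ such that $R[\frac1{pg}]$ is finite \'etale over $A[\frac1{pg}]$. We fix any $g$ with this property. Since $A/pA$ is a domain, $p,g$ is a regular sequence on $A$.

\section{Preliminary lemmas}
\label{SecPre}

\subsection{Some properties of the Frobenius map}

\begin{lemma}
\label{Frob}
Let $B$ be a ring satisfying {\rm(F)}.
\begin{enumerate}
\item The ring $B[z_1^{1/p^\infty},\ldots,z_n^{1/p^\infty}]$ satisfies {\rm(F)}.
\item Let $P_i,U_i\in B$ satisfy $P_i\equiv U_i^p \pmod{pB}$ for $1\le i\le n$. If $b\in B$ and $b^p\in(p,P_1,\ldots,P_n)$, then $b\in(\varpi,U_1,\ldots,U_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Modulo $p$, Frobenius sends $\sum b_\alpha z^\alpha$ to $\sum b_\alpha^pz^{p\alpha}$. Since $\alpha\mapsto p\alpha$ is a bijection of $\mathbb N[\frac1p]^n$, both conditions can be checked coefficient by coefficient.

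(2): By (F1), we can write $b^p\equiv\sum c_i^pP_i\equiv(\sum c_iU_i)^p\pmod{pB}$ with $c_i\in B$. By (F2), $b-\sum c_iU_i\in\varpi B$.
\end{proof}

\begin{lemma}
\label{Root}
Let $B$ be a $p$-torsion free ring satisfying {\rm(F2)}. If $f\in B[\frac1p]$ is integral over $B$, then $p^{1/q}f\in B$ for every $q$.
\end{lemma}

\begin{proof}
We first show that $h\in B[\frac1p]$ and $h^p\in B$ imply $h\in B$. Take the least $n\ge0$ with $\varpi^nh\in B$. If $n>0$, then $(\varpi^nh)^p=p^nh^p\in pB$. By (F2) we get $\varpi^{n-1}h\in B$, a contradiction.

Since $B[f]$ is a finite $B$-module, $p^NB[f]\subset B$ for some $N$. Thus $(p^{1/q}f)^{p^e}\in B$ as soon as $p^e\ge qN$. Now apply the first paragraph $e$ times.
\end{proof}

\subsection{Admissible algebras}

For $m\ge0$, set
$$
A_m:=A[X_1,\ldots,X_d]/\big(X_1^{p^m}-p,\ X_2^{p^m}-(1+x_2),\ \ldots,\ X_d^{p^m}-(1+x_d)\big).
$$
This is a finite free local $A$-algebra. Its maximal ideal is generated by $X_1,X_2-1,\ldots,X_d-1$, so it is regular of dimension $d$. Let $A_\infty$ be the direct limit of the $A_m$ along the maps $X_i\mapsto X_i^p$. The elements $X_1$ give the roots of $p$ that we use in every $A_\infty$-algebra.

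\begin{lemma}
\label{Ainfty}
The ring $A_\infty$ satisfies {\rm(F)}.
\end{lemma}

\begin{proof}
It is a normal domain, so (F2) holds. Because $k$ is perfect, the ring $A/pA=k[[x_2,\ldots,x_d]]$ is generated by its $p$-th powers and the elements $1+x_j$. Hence the ring $A_\infty/pA_\infty$ is generated by $p$-th powers. These form a subring, so (F1) holds.
\end{proof}

\begin{definition}
An $A_\infty$-algebra $B$ is \emph{admissible} if it is integral over $A$ and has a presentation
$$
B=A_\infty[z_1^{1/p^\infty},\ldots,z_n^{1/p^\infty}]/(P_1,\ldots,P_n)
$$
with as many equations as variables.
\end{definition}

\begin{lemma}
\label{Count}
An admissible algebra $B$ is flat over $A$ and satisfies {\rm(F1)}.
\end{lemma}

\begin{proof}
Condition (F1) passes to quotients, so it follows from Lemmas \ref{Ainfty} and \ref{Frob}(1).

Let $\Lambda_m:=A_m[z_1^{1/p^m},\ldots,z_n^{1/p^m}]$, a polynomial ring over $A_m$. For large $m$, it contains the $P_i$, and $B$ is the direct limit of the rings $B_m:=\Lambda_m/(P_1,\ldots,P_n)$. The equations of integral dependence of the $z_i$ over $A$ already hold in $B_m$ for large $m$, and then $B_m$ is finite over $A$.

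Fix such an $m$, and let $\fn$ be a maximal ideal of $\Lambda_m$ containing the $P_i$. By finiteness, $\fn$ lies over the maximal ideal of $A_m$. So $(\Lambda_m)_\fn$ is regular of dimension $n+d$. Its quotient by the $n+d$ elements $P_1,\ldots,P_n,x_1,\ldots,x_d$ is Artinian, so these elements form a regular sequence by \S\ref{SecStd}(a). As $\fn$ was arbitrary, $x_1,\ldots,x_d$ is regular on $B_m$. Hence $B_m$ is free over $A$, again by \S\ref{SecStd}(a), and the limit $B$ is flat.
\end{proof}

\section{Finite \'etale extensions and complete intersections}
\label{SecEt}

\subsection{The maximal \'etale extension}

Let $\cE$ be the set of finite \'etale $A[\frac1{pg}]$-subalgebras of $R^+[\frac1{pg}]$. By \S\ref{SecStd}(b), its members are normal domains.

The image of any finite \'etale $A[\frac1{pg}]$-algebra in $R^+[\frac1{pg}]$ belongs to $\cE$. Indeed, the map factors through one of the domains in \S\ref{SecStd}(b). It is injective on that domain, since its kernel is a prime ideal lying over $0$ in an integral extension. Applying this to tensor products shows that $\cE$ is directed. We define
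\begin{equation}
\label{DefT}
T:=R^+\cap\bigcup_{E\in\cE}E,\qquad\text{so that}\qquad T[\tfrac1{pg}]=\bigcup_{E\in\cE}E.
\end{equation}

\begin{lemma}
\label{PropT}
The ring $T$ has the following properties.
\begin{enumerate}
\item $T$ is a normal domain containing $R$, and $T[\frac1{pg}]$ is a directed union of finite \'etale $R[\frac1{pg}]$-subalgebras.
\item For every $t\in T$, either $t$ or $t+1$ is a unit of $T$.
\item If $t\in T$ is a unit of $T[\frac1{pg}]$, then $t$ has a compatible system of $p$-power roots in $T$.
\item $T$ satisfies {\rm(F)}, for any choice of the roots of $p$.
\item $T\cap pT[\frac1g]=pT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): $T$ is the integral closure of $A$ in the normal domain $\bigcup E$, so it is normal. We have $R[\frac1{pg}]\in\cE$. The members of $\cE$ containing $R[\frac1{pg}]$ are cofinal, and they are finite \'etale over it, because a map between \'etale algebras is \'etale.

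(2): A domain that is integral over a complete Noetherian local ring is local.

(3): Choose $E\in\cE$ containing $t$ and $t^{-1}$. Then $E[X]/(X^p-t)$ is finite \'etale over $E$. Hence any $p$-th root of $t$ in $R^+$ lies in $T$. This root is again a unit of $T[\frac1{pg}]$, so we can repeat.

(4): By (2) and (3), either $t$ or $t+1$ is a $p$-th power, which gives (F1). Normality gives (F2).

(5): It suffices to show that every $t\in T[\frac1p]\cap T[\frac1g]$ lies in $T$. Such a $t$ is integral over each of the normal domains $A[\frac1p]$ and $A[\frac1g]$. So its minimal polynomial over $\Frac(A)$ has coefficients in $A[\frac1p]\cap A[\frac1g]=A$. Thus $t$ is integral over $A$, and $t\in T$.
\end{proof}

\noindent\textbf{Notation}: Using Lemma \ref{PropT}(3), we fix compatible systems of $p$-power roots of $p$, $g$ and $1+x_2,\ldots,1+x_d$ in $T$. This makes $T$ an $A_\infty$-algebra. When a map is extended to localizations, we keep the same name for it.

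\subsection{Passage to complete intersections}

\begin{proposition}
\label{CI}
Every finite subset of $T$ is contained in an $A$-subalgebra $R'\subset T$ for which the following data exist.
\begin{enumerate}
\item An admissible algebra $B$ with a compatible system of $p$-power roots of $g$, and an $A_\infty$-algebra map $\varphi:B\to T$ sending these roots to the fixed ones.
\item An $A$-linear map $\sigma:R'\to B[\frac1{pg}]$ such that, for every $a\in R'$, the element $\sigma(a)$ is integral over $A$ and $\varphi(\sigma(a))=a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $E\in\cE$ containing the subset. Then choose $R'=A[\theta_1,\ldots,\theta_n]\subset T$ containing the subset, with $R'[\frac1{pg}]=E$. Replacing $\theta_i$ by $\theta_i+1$ where necessary, we may assume that each $\theta_i$ is a unit of $T$.

Write $R'=A[z_1,\ldots,z_n]/I$ with $z_i\mapsto\theta_i$. By \S\ref{SecStd}(c), the module $(I/I^2)[\frac1{pg}]$ is generated by $n$ elements $G_1,\ldots,G_n\in I$. Take monic polynomials $h_i\in A[X]$ with $h_i(\theta_i)=0$, and an integer $N\ge2$ larger than the total degree of every $G_i$. Put
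$$
P_i:=h_i(z_i)^N+G_i\in I,\qquad C:=A[z_1,\ldots,z_n]/(P_1,\ldots,P_n).
$$
Each $P_i$ is a power of $z_i$ plus terms of lower total degree, so $C$ is finite over $A$. Since $P_i\equiv G_i\pmod{I^2}$, the kernel $J$ of the surjection $C[\frac1{pg}]\to E$ satisfies $J=J^2$. By \S\ref{SecStd}(d), this surjection is the first projection of a product decomposition
$$
C[\tfrac1{pg}]=E\times E'.
$$
The map $R'\to E\times E'$, $a\mapsto(a,0)$, is $A$-linear. Its values are integral over $A$, because both coordinates are.

Now set
$$
B:=A_\infty[z_0^{1/p^\infty},z_1^{1/p^\infty},\ldots,z_n^{1/p^\infty}]/(z_0-g,P_1,\ldots,P_n).
$$
This is a $C$-algebra generated by elements integral over $A$, so it is admissible. The elements $z_0^{1/p^e}$ are roots of $g$. Define $\varphi$ by sending them to the fixed roots of $g$ in $T$, and by sending the $z_i^{1/p^e}$ for $i\ge1$ to compatible roots of the unit $\theta_i$. Finally, let $\sigma(a)$ be the image of $(a,0)$ in $B[\frac1{pg}]$. The composite $C[\frac1{pg}]\to B[\frac1{pg}]\to T[\frac1{pg}]$ is the projection onto $E$, so $\varphi(\sigma(a))=a$.
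\end{proof}

\section{Variants of the flatness lemma and Riemann's extension theorem}
\label{SecVar}

\subsection{The flatness lemma}

\begin{theorem}[Flatness lemma over $T$]
\label{Flatness}
Let $B$ be an admissible algebra. Every $A_\infty$-algebra map $\varphi:B\to T$ factors as $B\to S\to T$, where $S$ is an $A_\infty$-algebra that is flat over $A$ and satisfies {\rm(F)}.
\end{theorem}

We first prove the inductive step.

\begin{lemma}
\label{Step}
Such a map $\varphi$ factors as $B\to B'\to T$, where $B'$ is admissible and every $b\in B$ with $b^p\in pB$ has its image in $\varpi B'$.
\end{lemma}

\begin{proof}
Write $B=\Lambda/(P_1,\ldots,P_n)$ with $\Lambda=A_\infty[z_1^{1/p^\infty},\ldots,z_n^{1/p^\infty}]$, and regard $\varphi$ also as a map on $\Lambda$. The ring $\Lambda$ satisfies (F) by Lemmas \ref{Ainfty} and \ref{Frob}(1). So we can choose $U_i\in\Lambda$ with $P_i\equiv U_i^p\pmod{p\Lambda}$.

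Since $\varphi(P_i)=0$, we have $\varphi(U_i)^p\in pT$. Hence $\varphi(U_i)=\varpi\eta_i$ with $\eta_i\in T$. Replacing $U_i$ by $U_i+\varpi$ preserves the congruence and replaces $\eta_i$ by $\eta_i+1$. By Lemma \ref{PropT}(2), we may therefore assume that $\eta_i$ is a unit. Now write $P_i=U_i^p-pH_i$ with $H_i\in\Lambda$, and define
$$
B':=\Lambda[y_1^{1/p^\infty},\ldots,y_n^{1/p^\infty}]\big/\big(\varpi y_i-U_i,\ y_i^p-H_i\ \big|\ 1\le i\le n\big).
$$

In $B'$ we have $U_i^p=py_i^p=pH_i$, that is, $P_i=0$. Thus $B'$ is a $B$-algebra. It is integral over $B$ because $y_i^p=H_i$. It is presented over $A_\infty$ by $2n$ variables and $2n$ equations. Hence it is admissible.

From $\varphi(P_i)=0$ we get $p\eta_i^p=p\varphi(H_i)$, so $\eta_i^p=\varphi(H_i)$. We can therefore extend $\varphi$ to $B'$ by sending the $y_i^{1/p^e}$ to compatible roots of $\eta_i$. These exist by Lemma \ref{PropT}(3).

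Finally, let $b\in\Lambda$ satisfy $b^p\in(p,P_1,\ldots,P_n)$. Lemma \ref{Frob}(2) gives $b\in(\varpi,U_1,\ldots,U_n)$, and this ideal maps into $\varpi B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Flatness}]
Iterating Lemma \ref{Step} gives admissible algebras $B=B^{(0)}\to B^{(1)}\to\cdots$ with compatible maps to $T$. Let $S$ be their direct limit. By Lemma \ref{Count}, it is flat over $A$ and satisfies (F1). If $s\in S$ and $s^p\in pS$, then $s$ comes from some $b\in B^{(j)}$ with $b^p\in pB^{(j)}$. The image of $b$ lies in $\varpi B^{(j+1)}$, so $s\in\varpi S$. This is (F2).
\end{proof}

\subsection{Riemann's extension theorem}

\begin{theorem}[Riemann's extension theorem modulo $p$]
\label{Riemann}
Let $S$ be an $A_\infty$-algebra that is flat over $A$, satisfies {\rm(F)}, and has a compatible system of $p$-power roots of $g$. If $f\in S[\frac1{pg}]$ is integral over $S$, then for every $q$,
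$$
(pg)^{1/q}f\in S+pS[\tfrac1g].
$$
\end{theorem}

\begin{proof}
By flatness, $S\subset S[\frac1g]\subset S[\frac1{pg}]$, and $g$ is a nonzerodivisor on $S/pS$. Fix $q$, and put
$$
r_e:=g^{1/p^e}u^{1/p^e}-p^{q/p^e}\in S[u^{1/p^\infty}],\qquad D:=S[u^{1/p^\infty}]/(r_e\mid e\ge0).
$$
The principal ideals $(r_e)$ form an increasing chain, and $r_e\equiv r_{e+1}^p\pmod p$.

We check that Lemma \ref{Root} applies to $D$. The element $r_e$ is a nonzerodivisor modulo $p$, because its leading coefficient $g^{1/p^e}$ is. So an equation $pa=r_eb$ in $S[u^{1/p^\infty}]$ forces $b=pb'$, and then $a=r_eb'$. Thus $D$ is $p$-torsion free. Next, if $b\in S[u^{1/p^\infty}]$ and $b^p\in(p,r_e)$, then $b\in(\varpi,r_{e+1})$ by Lemma \ref{Frob}. Thus $D$ satisfies (F2).

Since $gu=p^q$ in $D$, there is an $S$-algebra map $\iota:S[\frac1{pg}]\to D[\frac1p]$. In the other direction, $u^\alpha\mapsto p^{q\alpha}g^{-\alpha}$ defines an $S$-algebra map $\psi:D[\frac1p]\to S[\frac1{pg}]$, and $\psi\circ\iota$ is the identity. Lemma \ref{Root} gives $p^{1/q}\iota(f)\in D$. Applying $\psi$ and multiplying by $g^{1/q}$, we obtain a finite sum
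$$
(pg)^{1/q}f=\sum_{\alpha\in\mathbb N[1/p]}s_\alpha\,p^{q\alpha}g^{\frac1q-\alpha},\qquad s_\alpha\in S.
$$
The terms with $\alpha\le1/q$ lie in $S$, and those with $\alpha>1/q$ lie in $pS[\frac1g]$.
\end{proof}

\section{Application to almost Cohen-Macaulay algebras}
\label{SecApp}

We can now prove the Main Theorem, with $g$ and $T$ specified.

\begin{theorem}
\label{MainBody}
Let $g$ be any element as in \S\ref{SecBase}, and let $T$ be the ring \eqref{DefT}. Then $R\subset T\subset R^+$, and properties {\rm(1)--(5)} of the Main Theorem hold.
\end{theorem}

\begin{proof}
Lemma \ref{PropT} gives the inclusions, properties (1), (2), (5), and the normality in (3). Since $T$ is $p$-torsion free, so is $\widehat T$. Moreover, $\widehat T/p\widehat T=T/pT$, so $\widehat T$ satisfies (F). This proves (4). It remains to show that $T$ is almost Cohen-Macaulay.

Let $v$ be an extension to $\Frac(T)$ of the order valuation of the regular local ring $A$. It is $\mathbb Q$-valued, and it is nonnegative on $T$ by integrality. Choose $N$ with $\fm^N\subset(x_1,\ldots,x_d)R$. Then $v\ge1/N$ on $\fm T$. Hence $(pg)^{1/q}\notin\fm T$ once $q>Nv(pg)$.

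The condition on colon ideals is clear for $i=0$, as $T$ is a domain. Let $1\le i<d$, put $c=(pg)^{1/q}$, and consider a relation
\begin{equation}
\label{relation}
x_{i+1}a_{i+1}=x_1a_1+\cdots+x_ia_i,\qquad a_j\in T.
\end{equation}
Apply Proposition \ref{CI} to $\{a_1,\ldots,a_{i+1}\}$, and then Theorem \ref{Flatness} to the resulting map $B\to T$. We obtain a ring $S$ as in Theorem \ref{Riemann}, a map $\varphi:S\to T$ respecting the roots of $p$ and $g$, and an $A$-linear map $\sigma:R'\to S[\frac1{pg}]$. Each $\sigma(a_j)$ is integral over $A$, and $\varphi(\sigma(a_j))=a_j$. By Theorem \ref{Riemann}, there are $s_j\in S$ with
\begin{equation}
\label{approx}
c\,\sigma(a_j)-s_j\in pS[\tfrac1g]\qquad(1\le j\le i+1).
\end{equation}
Applying $c\,\sigma$ to \eqref{relation}, we find
$$
x_{i+1}s_{i+1}-(x_1s_1+\cdots+x_is_i)\in S\cap pS[\tfrac1g]=pS,
$$
where the equality holds because $g$ is a nonzerodivisor on $S/pS$. Now $x_1=p$, and $x_1,\ldots,x_d$ is regular on the flat $A$-algebra $S$. Therefore $s_{i+1}\in(x_1,\ldots,x_i)S$. Finally, applying $\varphi$ to \eqref{approx} and using Lemma \ref{PropT}(5) gives
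$$
ca_{i+1}-\varphi(s_{i+1})\in T\cap pT[\tfrac1g]=pT.
$$
Hence $ca_{i+1}\in(x_1,\ldots,x_i)T$, as required.
\end{proof}

\begin{remark}
The proof uses only three properties of the family $\cE$ of finite \'etale algebras: it is directed, it contains $R[\frac1{pg}]$, and it is stable under adjoining $p$-th roots of units. We may therefore replace it by the family of rings obtained from $R[\frac1{pg}]$ by finitely many such adjunctions. So in mixed characteristic, with perfect residue field, Question \ref{Roberts} is answered by a ring $T$ whose fraction field is obtained from $\Frac(R)$ by repeatedly extracting $p$-th roots.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An1} Y. Andr\'e, \emph{Le lemme d'Abhyankar perfecto\"ide}, Publ. Math. IH\'ES \textbf{127} (2018), 1--70.

\bibitem{An2} Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES \textbf{127} (2018), 71--93.

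\bibitem{An3} Y. Andr\'e, \emph{Weak functoriality of Cohen-Macaulay algebras}, J. Amer. Math. Soc. \textbf{33} (2020), 363--380.

\bibitem{Bh18} B. Bhatt, \emph{On the direct summand conjecture and its derived variant}, Invent. Math. \textbf{212} (2018), 297--317.

\bibitem{Bh20} B. Bhatt, \emph{Cohen-Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

\bibitem{CS24} K. \v{C}esnavi\v{c}ius and P. Scholze, \emph{Purity for flat cohomology}, Ann. of Math. \textbf{199} (2024), 51--180.

\bibitem{GR18} O. Gabber and L. Ramero, \emph{Foundations for almost ring theory}, Release 7.5, arXiv:math/0409584.

\bibitem{He02} R. Heitmann, \emph{The direct summand conjecture in dimension three}, Ann. of Math. \textbf{156} (2002), 695--712.

\bibitem{HH92} M. Hochster and C. Huneke, \emph{Infinite integral extensions and big Cohen-Macaulay algebras}, Ann. of Math. \textbf{135} (1992), 53--89.

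\bibitem{IS} R. Ishizuka and K. Shimomoto, \emph{A mixed characteristic analogue of the perfection of rings and its almost Cohen-Macaulay property}, arXiv:2303.13872.

\bibitem{Ma} L. Ma, \emph{A short proof of the direct summand theorem via the flatness lemma}, note, \url{https://www.math.purdue.edu/~ma326/DSC.pdf}.

\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{NS} K. Nakazato and K. Shimomoto, \emph{A variant of perfectoid Abhyankar's lemma and almost Cohen-Macaulay algebras}, arXiv:2002.03512.

\bibitem{Ro08} P. Roberts, \emph{The root closure of a ring of mixed characteristic}, arXiv:0810.0215.

\bibitem{Sch12} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012), 245--313.

\bibitem{Sch15} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015), 945--1066.

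\bibitem{Sh18} K. Shimomoto, \emph{Integral perfectoid big Cohen-Macaulay algebras via Andr\'e's theorem}, Math. Ann. \textbf{372} (2018), 1167--1188.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
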